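# One-bit compressed sensing with partial circulant matrices: the sharp sample size at every noise level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, how many dithered one-bit measurements from a randomly sub-sampled subgaussian circulant matrix are needed to recover all $s$-sparse vectors in the unit ball of $\mathbb R^n$ with accuracy $\rho$. For analog noise of size $\sigma$ and thresholds uniform in $[-\lambda,\lambda]$, with $\lambda\gtrsim\max\{\sigma,1\}$, the answer is $(\lambda/\rho+\lambda\sigma/\rho^2)\,s\log(en/s)$, provided this is smaller than $n$ by a poly-logarithmic factor. This removes all excess logarithms from a theorem of Dirksen and Mendelson and, for small noise, improves its error decay from $m^{-1/2}$ to $m^{-1}$. The decoder runs in nearly linear time and tolerates adversarial bit flips. The noise need not be centred or have any moments.

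## 1. Introduction

A one-bit sensing device compares each linear measurement of a signal with a threshold and keeps only the outcome. For a signal $x\in\mathbb R^n$ and a measurement matrix $A$ it produces

$$q(x)=\operatorname{sign}(Ax+\nu_{\rm noise}+\tau_{\rm thres}),\tag{1.1}$$

where $\nu_{\rm noise}$ is the analog noise and $\tau_{\rm thres}$ is the vector of thresholds. Some of these bits may then be flipped. We study the recovery of a sparse $x$ when $A$ is a sub-sampled random convolution, a standard model in radar and imaging.

Our setting is that of Dirksen and Mendelson [DM]. The vector $\xi\in\mathbb R^n$ has independent, centred coordinates of variance one that are $L$-subgaussian, meaning $\|\xi_i\|_{L_p}\le L\sqrt p\,\|\xi_i\|_{L_2}$ for $p\ge2$. The circulant matrix $\Gamma_\xi$ acts by circular convolution, $\Gamma_\xi v=\xi*v$, and has rows $a_1,\dots,a_n$. Independent selectors $\delta_i\in\{0,1\}$ of mean $m/n$ define $I=\{i:\delta_i=1\}$, and $A=R_I\Gamma_\xi$ consists of the rows in $I$. The noise variables $\nu_i$ are copies of a random variable $\nu$, and the thresholds $\tau_i$ are uniform in $[-\lambda,\lambda]$. All these variables are independent.

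The signal belongs to $\Sigma_s$, the set of $s$-sparse vectors in the Euclidean unit ball. The decoder receives a sign vector $\tilde q$ that differs from $q(x)$ in at most $\beta m$ places. We call any such $\tilde q$ *admissible*.

The main theorem of [DM] concerns the program

$$\max_{z\in\Sigma_s}\ \frac1m\langle\tilde q,Az\rangle-\frac{\|\Gamma_\xi z\|_2^2}{2\lambda n}.\tag{1.2}$$

For subgaussian noise with $|\mathbb E\nu|\lesssim\rho$, and with $\varsigma=\max\{\|\nu-\mathbb E\nu\|_{L_2},1\}$, it guarantees accuracy $\rho$ if

$$\lambda\gtrsim\gamma_1\varsigma\log\frac{e\gamma_1^2\varsigma}{\rho},\qquad m\gtrsim\gamma_1^2\gamma_2^2\,\frac{\lambda^2s\log(en/s)}{\rho^2},\qquad \beta\sqrt{\log(e/\beta)}\lesssim\frac{\rho}{\gamma_1\gamma_2\lambda}.\tag{1.3}$$

The proof gives $\gamma_1\simeq\log s\log n$, and $\gamma_2\le\log n\log\log n$. To our knowledge this is still the best guarantee for the model, and it is the one recorded in [CY]. Earlier work [DJR] treats Gaussian generators and small sparsity. Two gaps remain.

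**The dependence on the accuracy.** For matrices with independent rows and no noise, the optimal error is $s/m$ up to logarithms. Matsumoto and Mazumdar [MM1] attain it efficiently for Gaussian matrices, and Chen and Yuan [CY] for subgaussian matrices with dithering. For Gaussian matrices and Gaussian or logistic noise, [MM2] describes the passage from $m^{-1}$ to $m^{-1/2}$ as the noise grows, again up to logarithms. In contrast, (1.3) gives only $m^{-1/2}$, even when $\nu=0$.

**The logarithmic factors.** If $\rho$ and $\varsigma$ are constants and $s$ is a power of $n$, then (1.3) asks for at least $\log^8n$ times more measurements than the known lower bound.

> We close both gaps without changing the measurements. One decoder achieves the optimal sample size, up to a constant, at every noise level.

The decoder knows $\xi$, $I$, the thresholds, and a number $\sigma\ge0$ with $\mathbb P(|\nu|>\sigma)\le1/10$. For a current guess $y$ and a width $b>0$, put

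$$D(y)=\{i:|\langle a_i,y\rangle|\le\lambda/2\},\qquad J_b(y)=\{i\in I\cap D(y):|\langle a_i,y\rangle+\tau_i|\le b\}.$$

Thus $J_b(y)$ retains the measurements whose threshold is close to the value predicted by $y$. Let $\bar a(y)$ be the average of the rows in $D(y)$ (zero if there are none), and let $P$ be a Euclidean projection onto $\Sigma_s$. Starting from $y_0=0$, set

$$g_b(y)=\frac\lambda m\sum_{i\in J_b(y)}\tilde q_i\big(a_i-\bar a(y)\big),\qquad y_{k+1}=P\big(y_k+g_{b_k}(y_k)\big),\qquad b_k=\sigma+\kappa2^{-k}.\tag{1.4}$$

The output is $x^\#=y_K$ with $K=\lceil\log_2(1/\rho)\rceil$. Each step consists of two convolutions, a hard thresholding and a rescaling, so it costs $O(n\log n)$ operations.

**Theorem 1.1.** *There are constants $\kappa,c_1,\dots,c_4$, depending only on $L$, with the following property. Let $0<\rho<1$ and $\mathbb P(|\nu|>\sigma)\le1/10$. Assume that*

$$\lambda\ge c_1\max\{\sigma,1\},\qquad m\ge c_2\Big(\frac\lambda\rho+\frac{\lambda\sigma}{\rho^2}\Big)s\log\frac{en}s,\qquad\beta\sqrt{\log(e+\sigma/\rho)}\le c_3\frac\rho\lambda,\tag{1.5}$$

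*and that, with $\gamma=\log^2(es)\log(en)$,*

$$n\ge c_4\gamma^2s\max\{\lambda/\rho,\log(en)\}.\tag{1.6}$$

*Then with probability at least $1-n^{-2}$, the output of (1.4) satisfies $\|x^\#-x\|_2\le\rho$ for every $x\in\Sigma_s$ and every admissible $\tilde q$.*

Condition (1.6) restricts the ambient dimension only. It follows from (1.5) whenever $m\le n/\log^7(en)$. Up to constants it also follows from (1.3), which forces $\lambda\gtrsim\log n$ and $n\ge m\gtrsim\gamma_1^3s\lambda/\rho$. So Theorem 1.1 covers the whole range of [DM].

Without corruptions, and with $\lambda\simeq1+\sigma$, the theorem gives an error of order

$$\frac{s\log(en/s)}m+\sqrt{\frac{(\sigma+\sigma^2)\,s\log(en/s)}m}.$$

No decoder can use fewer measurements.

**Theorem 1.2.** *Let $n\ge64s$, $0<\rho\le1/3$ and $\lambda>0$.*

*(a) Let $\nu\sim N(0,\sigma^2)$ with $\sigma\ge0$. Suppose that a procedure receiving $\xi$, $I$, the thresholds and $q(x)$ has accuracy $\rho$ with probability at least $0.9$ for each fixed $x\in\Sigma_s$. Then*
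$$m\ge c(L)\Big(\frac\lambda\rho+\frac{\lambda\sigma}{\rho^2}\Big)s\log\frac{en}s .$$

*(b) If $\beta\ge15\rho/\lambda$, then for any noise, with probability at least $0.9$, no procedure has accuracy $\rho$ for all $x\in\Sigma_s$ and all admissible $\tilde q$.*

For $\sigma\ge1$ and $\lambda\simeq\sigma$, our sample size is of order $\sigma^2s\log(en/s)/\rho^2$. This matches the lower bound of [DM, Theorem 1.2] for *unquantized* measurements. In that regime the circulant structure and the quantization together cost only a constant factor.

**Remark 1.3.** Unlike (1.2), our decoder reads the thresholds. In Section 5 we show that (1.2) itself succeeds with $\gamma_1=\gamma_2=1$ in (1.3), under (1.6). We also remove the factor $\sqrt{\log(e+\sigma/\rho)}$ from the condition on $\beta$, but only for a decoder that we do not know how to implement efficiently.

The main new tool is an estimate for the $k$ largest coordinates of a random convolution. With high probability, for all $k$,

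$$\sup_{v\in\Sigma_s}\|\xi*v\|_{[k]}\lesssim_L\sqrt{k\log(en/k)}+\gamma\sqrt s.\tag{1.7}$$

In [DM] the logarithms multiply the first term, and that is the origin of $\gamma_1$. An additive estimate of this shape is known for a different ensemble, the double circulant matrices of [DMS].

Our proof of (1.7) builds on two earlier ideas. Cherapanamjeri and Nelson [CN] analyse randomized Hadamard transforms by exposing Gaussian variables one amplitude level at a time. Bourgain [Bo] and Haviv and Regev [HR] read amplitude levels off coarse approximations; see [BIK] for a recent refinement.

The shrinking windows in (1.4) come from margin-based learning of halfspaces [BBZ, ABL], which Zhang [Zh] combined with hard thresholding. They let the decoder imitate the adaptive thresholds of [BFN], although our thresholds are fixed in advance.

Section 2 analyses (1.4) for a deterministic matrix with two regularity properties. Section 3 proves (1.7) and deduces Theorem 1.1. Theorem 1.2 is proved in Section 4, and Section 5 contains further consequences.

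### 1.1. Notation

Throughout, $d=s\log(en/s)$ and $\varepsilon=10^{-3}$. Note that $\log(en)\le d\le n$. We write $\|w\|_{[k]}$ for the Euclidean norm of the $k$ largest coordinates of $w$ in absolute value, and $\psi_b(t)=\max\{-b,\min\{t,b\}\}$. On $\mathbb R^N$ we use $\langle u,w\rangle_N=N^{-1}\sum_iu_iw_i$ and the associated norm $|\cdot|_N$. We set $\operatorname{sign}(0)=1$.

Constants $c,C$, and those implicit in $\lesssim$, depend only on $L$. In Section 2 they depend only on the parameter $B$ below.

## 2. Analysis of the decoder

In this section $\Gamma$ is a fixed $N\times n$ matrix with rows $a_i$, where $m\le N\le n$ and $4s\le n$. The selectors have mean $m/N$, and $D(y)\subset[N]$. Probabilities refer to $(\delta_i,\nu_i,\tau_i)_{i\le N}$.

We ask that the image of a sparse vector be a subgaussian vector plus a remainder of small Euclidean norm.

**Definition 2.1.** Let $B\ge1$ and $s/n\le\eta<1$. The matrix $\Gamma$ is *$(B,\eta)$-regular* if the following hold.

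**(R1)** For every $v\in\Sigma_{4s}$, $\ \big||\Gamma v|_N^2-\|v\|_2^2\big|\le\varepsilon\|v\|_2^2$ and $|N^{-1}\sum_i\langle a_i,v\rangle|\le\varepsilon$.

**(R2)** For every $1\le\ell\le2s$ and $v\in\Sigma_\ell$ there is $E\subset[N]$ such that
$$\frac1N\sum_{i\notin E}\exp\big(\langle a_i,v\rangle^2/B^2\big)\le2,\qquad\frac1N\sum_{i\in E}\langle a_i,v\rangle^2\le\frac{\eta\ell}{2s}.$$

For the rest of the section $\Gamma$ is $(B,\eta)$-regular, $\kappa=10^7B^2$, and $\eta\le e^{-\kappa}$.

**Lemma 2.2.** *Let $v\in\Sigma_{2s}$ and $w=\Gamma v$.*

*(a) If $|F|\le\alpha N$ with $0<\alpha\le1$, then $|1_Fw|_N^2\le\eta+B^2\alpha\log(e/\alpha)$.*

*(b) For $t>0$, $\ N^{-1}\sum_i(|w_i|-t)_+\le(B^2e^{-t^2/B^2}+\eta)/t$.*

*(c) For $0<T\le\log(1/\eta)$, $\ N^{-1}\sum_i\exp(|\psi_T(w_i)|/B)\le7$.*

**Proof.** Take $E$ from (R2).

(a) By Jensen's inequality, the average of $w_i^2/B^2$ over $F\setminus E$ is at most $\log(2N/|F\setminus E|)$. Now use that $\alpha\log(e/\alpha)$ increases on $(0,1]$.

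(b) We have $(|w_i|-t)_+\le(w_i^2-t^2)_+/(2t)$. Bound the numerator by $B^2e^{(w_i^2-t^2)/B^2}$ off $E$, and by $w_i^2$ on $E$.

(c) Since $|u|\le u^2+1/4$, the indices outside $E$ contribute at most $2e^{1/4}$. Those in $E$ with $|w_i|\le1$ contribute at most $e$. At most $\eta N$ indices remain, and they contribute at most $\eta e^T\le1$. ∎

Two special cases will be used repeatedly. As $\alpha\log(e/\alpha)\le2\sqrt\alpha$, part (a) gives

$$|1_F\Gamma v|_N\le\varepsilon\qquad\text{if }v\in\Sigma_{2s}\text{ and }|F|\le4N/\kappa^2.\tag{2.1}$$

As $\log(1/\eta)\ge B^2+1$, part (b) gives

$$\frac1N\sum_i\big(|\langle a_i,v\rangle|-\log(1/\eta)\big)_+\le\eta\qquad\text{if }v\in\Sigma_{2s}.\tag{2.2}$$

### 2.1. Decomposition of one step

We want $\langle g_b(y),v\rangle$ to approximate $\langle x-y,v\rangle$ for all $v\in\Sigma_{2s}$. We first prove this for a truncated statistic. With $w=\Gamma v$, set

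$$\mu=\frac1{|D(y)|}\sum_{i\in D(y)}\psi_T(w_i),\qquad f_i=\psi_T(w_i)-\mu,\qquad S_{b,T}(y,v)=\frac\lambda m\sum_{i\in J_b(y)}\tilde q_if_i.$$

**Theorem 2.3.** *There is $c_0=c_0(B)>0$ such that the following holds. Let $\kappa\le T\le\log(1/\eta)$, $\lambda\ge2(\sigma+\kappa)$ and $m\ge c_0^{-1}\lambda(\rho+\sigma)d/\rho^2$. Assume one of the conditions*

*(i) $\beta T\le c_0\rho/\lambda$;*

*(ii) $\beta\sqrt{\log(e+\sigma/\rho)}\le c_0\rho/\lambda$ and $\eta\le c_0\rho/\lambda$.*

*Fix $r\in[\rho,1]$ and put $b=\sigma+\kappa r$. With probability at least $1-12e^{-6d}$,*
$$|S_{b,T}(y,v)-\langle x-y,v\rangle|\le r/5$$
*for all $x,y\in\Sigma_s$ with $\|x-y\|_2\le r$, all $\tilde q$ admissible for $x$, and all $v\in\Sigma_{2s}$.*

Let $S^0$ be the same statistic with $q(x)$ in place of $\tilde q$. Then

$$S_{b,T}-\langle x-y,v\rangle=\big(\mathbb ES^0-\langle x-y,v\rangle\big)+\big(S^0-\mathbb ES^0\big)+\big(S_{b,T}-S^0\big).\tag{2.3}$$

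We call these terms the bias, the fluctuation and the corruption. The next three subsections bound them by $0.11r$, $0.002r$ and $0.05r$, which proves Theorem 2.3.

### 2.2. The bias

Write $D=D(y)$ and $u=\Gamma(x-y)$. For $i\in D$, the variable $\langle a_i,y\rangle+\tau_i$ has density $1/(2\lambda)$ on all of $[-b,b]$, because $b\le\lambda/2$. Hence

$$\mathbb E\,1_{\{|\langle a_i,y\rangle+\tau_i|\le b\}}q_i(x)=\frac1{2\lambda}\mathbb E\int_{-b}^b\operatorname{sign}(u_i+\nu+t)\,dt=\frac{\varphi(u_i)}\lambda,\qquad\varphi(t):=\mathbb E\psi_b(t+\nu).$$

Since $\sum_{i\in D}f_i=0$, the unknown number $\varphi(0)$ cancels. This is why the noise need not be centred. We obtain

$$\mathbb ES^0=\langle\tilde u,f\rangle_N,\qquad\tilde u_i=1_D(i)\big(\varphi(u_i)-\varphi(0)\big).$$

The difference $\psi_b(u_i+\nu)-\psi_b(\nu)$ always lies between $0$ and $u_i$. It equals $u_i$ if $|u_i|\le\kappa r$ and $|\nu|\le\sigma$. So $\tilde u_i$ lies between $0$ and $u_i$, and $|\tilde u_i-u_i|\le|u_i|/10$ outside $F=D^c\cup\{i:|u_i|>\kappa r\}$.

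By (R1) and Chebyshev's inequality, each of the sets $D^c$, $\{|u_i|>\kappa r\}$ and $\{|w_i|>T\}$ has at most $2N/\kappa^2$ elements. Thus (2.1) gives

$$|\tilde u-u|_N\le0.1|u|_N+\varepsilon r\le0.102r,\qquad|\psi_T(w)-w|_N\le\varepsilon,$$

and

$$\frac{|D|}N|\mu|\le\Big|\frac1N\sum_iw_i\Big|+|1_{D^c}w|_N+|\psi_T(w)-w|_N\le3\varepsilon.$$

As $|D|\ge3N/4$, we have $|\mu|\le4\varepsilon$ and $|f-w|_N\le5\varepsilon$. Polarizing (R1) gives $|\langle u,w\rangle_N-\langle x-y,v\rangle|\le\varepsilon r$. Therefore

$$|\mathbb ES^0-\langle x-y,v\rangle|\le|\tilde u|_N|f-w|_N+|\tilde u-u|_N|w|_N+\varepsilon r\le0.11r.$$

### 2.3. The fluctuation

A Euclidean net of polynomially small mesh has entropy $s\log n$. To get $d$ instead, we discretize the values of the measurements.

A finite nonempty set $\mathcal G\subset\mathbb R$ divides the line into *cells*: its points and the complementary open intervals. Call $z$ and $z'$ *equivalent* if $\langle a_i,z\rangle$ and $\langle a_i,z'\rangle$ lie in the same cell for every $i$.

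**Lemma 2.4.** *For $k\le n$, the set $\Sigma_k$ meets at most $(en/k)^k(2en|\mathcal G|/k)^k$ equivalence classes.*

**Proof.** Fix a support of size $k$. The class of $z$ is determined by its membership in at most $M=2n|\mathcal G|$ closed halfspaces of $\mathbb R^k$. These produce at most $\sum_{j\le k}\binom Mj\le(eM/k)^k$ membership patterns. Sum over the supports. ∎

**Lemma 2.5.** *Let $0<b\le\lambda$ and $1\le T\le\log(1/\eta)$. Let $h:\mathbb R\to\mathbb R$ be $1$-Lipschitz with $|h(0)|\le1$. Let either $\zeta_i(x)=q_i(x)$ for all $i$, or $\zeta_i(x)=1$ for all $i$, and set*
$$Z(x,y,v)=\sum_{i\in J_b(y)}\zeta_i(x)\,h\big(\psi_T(\langle a_i,v\rangle)\big).$$
*With probability at least $1-4e^{-6d}$,*
$$\sup_{x,y,v\in\Sigma_{2s}}|Z-\mathbb EZ|\le C\big(\sqrt{mbd/\lambda}+d\big).$$

**Proof.** Put $\theta=s/n$, and let $\mathcal G$ be the union of three sets:

- a grid in $[-T,T]$, containing the endpoints, with gaps at most $\theta$;
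- a grid in $[-\lambda/2,\lambda/2]$, containing the endpoints, with gaps at most $\theta\lambda$;
- a set cutting $\mathbb R$ into intervals of probability at most $\theta$ for the atomless variable $-(\nu_1+\tau_1)$.

Since $T\le\log(n/s)$, we can take $|\mathcal G|\lesssim(n/s)^2$. By Lemma 2.4 the triples $(x,y,v)$ fall into at most $e^{Cd}$ classes.

Fix a class and a representative $(x_0,y_0,v_0)$. Write $Z_0=Z(x_0,y_0,v_0)$ and $h_i=h(\psi_T(\langle a_i,v_0\rangle))$. Throughout the class, $D(y)=D(y_0)$ and $|h(\psi_T(\langle a_i,v\rangle))-h_i|\le\theta$.

The bit $q_i(x)$ is constant on the class unless $-(\nu_i+\tau_i)$ lies in the closure of the cell of $\langle a_i,x_0\rangle$. For $i\in D(y_0)$, membership of $i$ in $J_b(y)$ is constant unless one of $\pm b-\tau_i$ lies in the closure of the cell of $\langle a_i,y_0\rangle$. Let $\mathcal E_i$ be the union of these exceptional events. It depends only on $(\nu_i,\tau_i)$ and has probability at most $2\theta$.

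With $Y=\sum_i\delta_i1_{\mathcal E_i}|h_i|$, we get $|Z-Z_0|\le s+2Y$ on the class. Hence

$$|Z-\mathbb EZ|\le|Z_0-\mathbb EZ_0|+2s+2Y+2\mathbb EY.$$

We use Bernstein's inequality [BLM, Theorem 2.10]. If independent variables $X_i$ satisfy $\sum_i\mathbb E|X_i|^p\le\frac12p!\,VB^{p-2}$ for all integers $p\ge2$, then $|\sum_i(X_i-\mathbb EX_i)|\le\sqrt{2Vt}+Bt$ with probability at least $1-2e^{-t}$.

By Lemma 2.2(c), $N^{-1}\sum_ie^{|h_i|/B}\le20$, so $N^{-1}\sum_i|h_i|^p\le20\,p!B^p$. Also $\mathbb P(i\in J_b(y_0))\le mb/(N\lambda)$. Thus Bernstein's inequality applies to $Z_0$ with $V=40B^2mb/\lambda$, and to $Y$ with $V=80B^2s$. Moreover $\mathbb EY\le40Bs$. Take $t=(C+6)d$ and a union bound over the classes. ∎

In the setting of Theorem 2.3 we have $b\le\kappa(r+\sigma)$ and

$$\frac{\lambda d}m\le\frac{c_0\rho^2}{\rho+\sigma}\le\frac{c_0r^2}{r+\sigma}.$$

For small $c_0$, each application of Lemma 2.5 therefore gives

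$$\frac\lambda m\sup|Z-\mathbb EZ|\le C\Big(\sqrt{\frac{\lambda bd}m}+\frac{\lambda d}m\Big)\le\varepsilon r.\tag{2.4}$$

Apply this with $\zeta=q$, once for $h(t)=t$ and once for $h=1$. Since $|\mu|\le1$, we obtain $|S^0-\mathbb ES^0|\le2\varepsilon r$.

### 2.4. The corruption

For any $t\ge1$ we have $|f_i|\le t+1+(|\psi_T(w_i)|-t)_+$. Hence

$$|S_{b,T}-S^0|\le2\lambda\beta(t+1)+\frac{2\lambda}m\sum_{i\in J_b(y)}\big(|\psi_T(w_i)|-t\big)_+.\tag{2.5}$$

In case (i), take $t=T$. The sum vanishes, and the first term is at most $4c_0r$.

In case (ii), take $t=B\sqrt{\log(10^3B^2\kappa(1+\sigma/\rho))}$. The first term is then at most $Cc_0r$. Apply (2.4) a third time, with $\zeta=1$ and $h=(|\cdot|-t)_+$, and bound the mean by Lemma 2.2(b). The second term is at most

$$2\varepsilon r+2b\big(B^2e^{-t^2/B^2}+\eta\big)\le6\varepsilon r,$$

because $b\le\kappa r(1+\sigma/\rho)$ and $b\eta\le\lambda\eta\le c_0r$.

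In both cases (2.5) is at most $0.05r$ for small $c_0$. Lemma 2.5 was used at most three times, so Theorem 2.3 is proved. ∎

### 2.5. Convergence of the iteration

To remove the truncation, take $T=\log(1/\eta)$ and let $\mathcal A$ be the event

$$|I|\le2m\qquad\text{and}\qquad\sup_{v\in\Sigma_{2s}}\sum_{i\in I}\big(|\langle a_i,v\rangle|-T\big)_+\le\frac{m\rho}{40\lambda}.\tag{2.6}$$

**Theorem 2.6.** *Assume the hypotheses of Theorem 2.3(ii). With probability at least $\mathbb P(\mathcal A)-12ne^{-6d}$, the output of (1.4) satisfies $\|x^\#-x\|_2\le\rho$ for all $x\in\Sigma_s$ and all admissible $\tilde q$.*

**Proof.** Intersect $\mathcal A$ with the events of Theorem 2.3 for $r=2^{-k}$, $0\le k<K$. Here $K\le n$, since $n\ge m\ge1/\rho$. By (2.2), (2.6) and $|D(y)|\ge3N/4$,

$$|\langle g_b(y),v\rangle-S_{b,T}(y,v)|\le\frac\rho{40}+\frac{\lambda|I|}m\cdot\frac{4\eta}3\le\frac\rho{20}.$$

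We show by induction that $\|y_k-x\|_2\le2^{-k}$; this is clear for $k=0$. Suppose it holds for some $k<K$, and put $z=y_k+g_{b_k}(y_k)$. The estimates are uniform in $y$, so they apply to $y_k$ and give

$$|\langle z-x,v\rangle|\le2^{-k}/4\qquad\text{for all }v\in\Sigma_{2s}.$$

Now expand $\|y_{k+1}-z\|_2^2\le\|x-z\|_2^2$. Since $y_{k+1}-x$ is $2s$-sparse,

$$\|y_{k+1}-x\|_2^2\le2\langle z-x,y_{k+1}-x\rangle\le2^{-k-1}\|y_{k+1}-x\|_2.\qquad∎$$

## 3. Regularity of $\Gamma_\xi$

It remains to verify (R1), (R2) and (2.6) for a random circulant matrix. We allow an arbitrary fixed set of rows $\Omega\subset[n]$ with $|\Omega|=N$; Theorem 1.1 uses $\Omega=[n]$.

**Theorem 3.1.** *With probability at least $1-(en)^{-4}$, for all $1\le\ell\le n$ and $1\le k\le N$,*
$$\sup_{v\in\Sigma_\ell}\|R_\Omega\Gamma_\xi v\|_{[k]}\le C_1\Big(\sqrt{k\log(eN/k)}+\sqrt\ell\,\log^2(e\ell)\log(en)\Big),$$
*where $C_1\ge1$ depends only on $L$.*

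We write $\hat v(\omega)=\sum_pv_pe^{-2\pi\mathrm i\omega p/n}$, so that $\|z*v\|_2\le\|\hat v\|_\infty\|z\|_2$. The letter $G$ denotes a standard Gaussian vector in $\mathbb R^n$.

We also use Maurey's empirical method. If $\|v\|_1\le R$, consider the random vector that equals $R\operatorname{sign}(v_p)e_p$ with probability $|v_p|/R$, and $0$ with the remaining probability. Call the average $v'$ of $M$ independent copies an *$(R,M)$-sample* of $v$. It is $M$-sparse and has mean $v$. Its values lie in a set of size at most $\binom{2n+M}M$ that does not depend on $v$. For every matrix $Q$,

$$\mathbb E\|Q(v'-v)\|_2^2\le\frac{R^2}M\max_p\|Qe_p\|_2^2.\tag{3.1}$$

### 3.1. Proof of the growth estimate

Ordinary chaining pays the term $\sqrt{k\log(eN/k)}$ once for every link. The next lemma shows that it is paid only once if the links have disjoint Fourier supports.

**Lemma 3.2.** *Let $\mathcal U$ be a finite set of sequences $(u_1,\dots,u_J)$ in $\mathbb R^n$. Suppose that in each sequence the $\hat u_j$ have disjoint supports, $\|\hat u_j\|_\infty\le\vartheta_j$, and $\sum_j\|u_j\|_2^2\le\alpha^2$. Suppose also that $\mathcal U$ has at most $N_j$ distinct initial segments $(u_1,\dots,u_j)$. Then*
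$$\mathbb E\max_{\mathcal U}\Big\|R_\Omega\Big(G*\sum_ju_j\Big)\Big\|_{[k]}\le3\alpha\sqrt{k\log(eN/k)}+\sum_j\vartheta_j\sqrt{2\log N_j}.$$

**Proof.** Let $t=\alpha\sqrt{2\log(eN/k)}$ and let $g$ be an auxiliary standard Gaussian variable. For $\theta\ge0$ and $w\in\mathbb R^\Omega$ define

$$F_\theta(w)=\Big(\sum_{i\in\Omega}\mathbb E_g\big(|w_i+\theta g|-t\big)_+^2\Big)^{1/2}.$$

This function is $1$-Lipschitz by Minkowski's inequality. By Jensen's inequality $F_0\le F_\theta$, so

$$\|w\|_{[k]}\le t\sqrt k+F_0(w)\le t\sqrt k+F_\theta(w).\tag{3.2}$$

Fix a sequence in $\mathcal U$ and put $W_j=R_\Omega(G*u_j)$. These vectors are jointly Gaussian. Their cross-covariances vanish because $\hat u_i\overline{\hat u_j}=0$ for $i\ne j$, so they are independent. Every coordinate of $W_j$ has variance $\|u_j\|_2^2$. Set

$$\theta_j^2=\alpha^2-\sum_{i\le j}\|u_i\|_2^2,\qquad M_j=F_{\theta_j}(W_1+\dots+W_j),$$

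and let $\mathbb E_{j-1}$ denote expectation given $W_1,\dots,W_{j-1}$.

Each variable $(W_j)_i+\theta_jg$ is distributed as $\theta_{j-1}g$. Hence $\mathbb E_{j-1}M_j^2=M_{j-1}^2$, and so $\mathbb E_{j-1}M_j\le M_{j-1}$. With $X_j=M_j-\mathbb E_{j-1}M_j$, it follows that

$$M_J\le M_0+\sum_jX_j,\qquad M_0^2=N\,\mathbb E(\alpha|g|-t)_+^2\le N\alpha^2e^{-t^2/(2\alpha^2)}\le\alpha^2k.$$

Given $W_1,\dots,W_{j-1}$, the variable $M_j$ is distributed as a $\vartheta_j$-Lipschitz function of a standard Gaussian vector. Gaussian concentration [BLM, Theorem 5.5] gives $\mathbb Ee^{pX_j}\le e^{p^2\vartheta_j^2/2}$ for all real $p$.

Finally, $X_j$ depends on the sequence only through $(u_1,\dots,u_j)$, since $\theta_j$ does. Therefore $\mathbb E\max_{\mathcal U}X_j\le\vartheta_j\sqrt{2\log N_j}$. Conclude by (3.2) with $\theta=\theta_J$. ∎

**Proof of Theorem 3.1.** Fix $k$ and $\ell$, and put $r_j=2^{-j}\sqrt\ell$.

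*Step 1: nets.* For $j\ge1$ there is a set $\mathcal N_j\subset\mathbb R^n$ that approximates each $v\in\Sigma_\ell$ to within $r_j$ in the norm $\|\hat v\|_\infty$, with

$$\log|\mathcal N_j|\lesssim\min\{4^j\log^2(en),\ \ell(j+\log(en))\}.$$

For the first bound, take a $(\sqrt\ell,M)$-sample with $M=\lceil4^{j+1}\log(8n)\rceil$. Apply Hoeffding's inequality to the real and imaginary parts of its Fourier coefficients. The sample fails to be $r_j$-close with probability at most $4n\exp(-M4^{-j-1})\le1/2$.

For the second bound, note that $\|\hat v\|_\infty\le\sqrt\ell$ on $\Sigma_\ell$. A volume argument then gives a net of size $(1+2^{j+1})^\ell$ on each support.

Let $\pi_jv\in\mathcal N_j$ be an approximant of $v$, and let $\pi_0v=0$. The tuple $(\pi_1v,\dots,\pi_jv)$ takes at most $e^{H_j}$ values, where

$$H_j\lesssim\min\{4^j,\ell j^2\}\log^2(en).\tag{3.3}$$

*Step 2: splitting the links by amplitude.* Fix a large integer $J$. Given $v$, say that a frequency $\omega$ has *level* $i$ if $i$ is the least index in $[J]$ with $|\widehat{\pi_iv}(\omega)|\ge2r_i$.

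The set $\mathcal L_i$ of frequencies of level $i$ is determined by $\pi_1v,\dots,\pi_iv$. It is symmetric under $\omega\mapsto-\omega$, so the Fourier projection $P_i$ onto it preserves $\mathbb R^n$. On $\mathcal L_i$,

$$|\hat v|\ge r_i,\qquad|\widehat{\pi_iv}|\le2r_{i-1}+(r_{i-1}+r_i)=7r_i.$$

Define $u_{i,i}=P_i\pi_iv$, and $u_{i,j}=P_i(\pi_jv-\pi_{j-1}v)$ for $i<j\le J$. Then $u_{i,j}$ is determined by $\pi_1v,\dots,\pi_jv$, and

$$|\hat u_{i,j}|\le7r_j1_{\mathcal L_i}\le7\cdot2^{i-j}|\hat v|\,1_{\mathcal L_i}.\tag{3.4}$$

We have $\sum_{j=i}^Ju_{i,j}=P_i\pi_Jv$, and $|\hat v|\le3r_J$ at frequencies without a level. Hence all Fourier coefficients of $v-\sum_{i\le j}u_{i,j}$ are bounded by $3r_J$.

*Step 3: summing along diagonals.* For $0\le p<J$, consider the sequences $(u_{i,i+p})_{i=1}^{J-p}$ as $v$ ranges over $\Sigma_\ell$. By (3.4) and Parseval's identity, Lemma 3.2 applies with $\alpha=7\cdot2^{-p}$, $\vartheta_i=7r_{i+p}$ and $\log N_i=H_{i+p}$.

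Sum over $p$, noting that $j$ pairs $(i,p)$ satisfy $i+p=j$. This gives

$$\mathbb E\sup_{v\in\Sigma_\ell}\|R_\Omega(G*v)\|_{[k]}\le42\sqrt{k\log(eN/k)}+7\sum_{j\ge1}j\,r_j\sqrt{2H_j}+3r_J\sqrt n.$$

The last term vanishes as $J\to\infty$. By (3.3), the series is at most

$$C\sqrt\ell\log(en)\sum_{j\ge1}j\min\{1,j2^{-j}\sqrt\ell\}\lesssim\sqrt\ell\log(en)\log^2(e\ell).$$

*Step 4: subgaussian generators.* We use the following consequence of Talagrand's majorizing measure theorem [KMR, Theorem 2.3]. If a seminorm satisfies $\|\cdot\|\le R\|\cdot\|_2$, then for $p\ge1$,

$$(\mathbb E\|\xi\|^p)^{1/p}\le C(L)\big(\mathbb E\|G\|+R\sqrt p\big).$$

Apply it to $\|z\|=\sup_{v\in\Sigma_\ell}\|R_\Omega(z*v)\|_{[k]}$, with $R=\sqrt\ell$ and $p=6\log(en)$. Markov's inequality and a union bound over $(k,\ell)$ finish the proof. ∎

### 3.2. Proof of (R1) and (R2)

**Theorem 3.3.** *There are $B,C_0\ge1$, depending only on $L$, such that the following holds if $\eta:=C_0\gamma^2s/N<1$. With probability at least $1-4(en)^{-4}$, the matrix $R_\Omega\Gamma_\xi$ is $(B,\eta)$-regular and*
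$$\|\xi\|_{[k]}^2\le B^2k\log(en/k)\qquad\text{for all }1\le k\le n.\tag{3.5}$$

**Proof.** By [KMR, Theorem 4.1], if $N\ge C(L)\varepsilon^{-2}k\max\{\log^2k\log^2n,\log(1/p)\}$, then $N^{-1/2}R_\Omega\Gamma_\xi$ has restricted isometry constant of order $k$ at most $\varepsilon$ with probability at least $1-p$. Taking $k=4s$ and $p=(en)^{-4}$ gives the first half of (R1).

Each coordinate of $N^{-1}\sum_{i\in\Omega}a_i$ is an average of $N$ distinct coordinates of $\xi$. With probability at least $1-(en)^{-4}$, all these averages are bounded by $C\sqrt{\log(en)/N}$. As $\|v\|_1\le2\sqrt s$ on $\Sigma_{4s}$, the second half of (R1) follows.

For (R2), work on the event of Theorem 3.1. Let $\ell\le2s$, $v\in\Sigma_\ell$ and $w=R_\Omega\Gamma_\xi v$. Put $\Delta=\ell\log^4(e\ell)\log^2(en)$, so that $\Delta\lesssim\gamma^2\ell$. Let $k_0$ be the largest $k\le N$ with $k\log(eN/k)\le\Delta$, or $0$ if there is none. Let $E$ index the $k_0$ largest coordinates of $w$. For large $C_0$,

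$$\sum_{i\in E}w_i^2\le4C_1^2\Delta\le\frac{N\eta\ell}{2s}.$$

For $k>k_0$, the $k$-th largest coordinate is at most $\|w\|_{[k]}/\sqrt k\le2C_1\sqrt{\log(eN/k)}$. So if $B\ge4C_1$,

$$\frac1N\sum_{i\notin E}e^{w_i^2/B^2}\le\frac1N\sum_{k=1}^N(eN/k)^{1/4}\le\frac43e^{1/4}<2.$$

Finally, $\mathbb E\exp(\xi_i^2/C)\le2$. Thus (3.5) fails for a given $k$ with probability at most $\binom nk2^k\exp(-B^2k\log(en/k)/C)$. This is at most $(en)^{-5}$ for large $B$. ∎

### 3.3. The large coordinates after sub-sampling

The set $E$ in (R2) depends on $v$, and $v$ may be chosen so that much of $E$ falls inside $I$. The next result shows that such a choice adds only $O(d)$ to the sum in (2.6).

**Theorem 3.4.** *Let $\Omega=[n]$ and fix $\xi$ in the event of Theorem 3.3. Assume $n\ge c_4\gamma^2s\log(en)$ with $c_4$ large, and put $T=\log(1/\eta)$. With probability at least $1-(en)^{-4}$ over the selectors,*
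$$\sup_{v\in\Sigma_{2s}}\sum_{i\in I}\big(|\langle a_i,v\rangle|-T\big)_+\le C(d+m\eta).$$

**Proof.** Let $\Lambda=\log(en/s)$. Since $\gamma\le\log^3(en)$, we have $n/s\ge c_4\gamma^{7/3}$. For large $c_4$ this gives $\eta\le(s/(en))^{1/7}$. Hence $\Lambda/7\le T\le\Lambda$, and $\Lambda$ is as large a constant as we need.

By (3.5), $|\langle a_i,v\rangle|\le B\sqrt{2d}$ on $\Sigma_{2s}$. We may therefore assume $T<B\sqrt{2d}$, in which case

$$\log(en)=\Lambda+\log s\lesssim\sqrt d.\tag{3.6}$$

Consider the levels $t_j=2^jT$, $j\ge0$, that are smaller than $B\sqrt{2d}$. There are at most $n$ of them. With $F_j(v)=\{i\in I:|\langle a_i,v\rangle|>t_j\}$,

$$\sum_{i\in I}\big(|\langle a_i,v\rangle|-T\big)_+\le\sum_jt_j|F_j(v)|.\tag{3.7}$$

*A finite family for each level.* Set

$$\ell_j'=\frac{48B^2s\Lambda(1+2j)}{t_j^2}\simeq\frac{(1+j)4^{-j}s}\Lambda,\qquad\ell_j=\lceil\ell_j'\rceil\le s.$$

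Let $\mathcal M_j$ be the set of possible values $z$ of a $(\sqrt{2s},\ell_j)$-sample that satisfy $\|z\|_2^2\le12s/\ell_j$. For $z\in\mathcal M_j$, apply (R2) to $z\sqrt{\ell_j/(12s)}\in\Sigma_{\ell_j}$. Markov's inequality gives

$$\frac1n\big|\{i:|\langle a_i,z\rangle|>t_j/2\}\big|\le2e^{-\Lambda(1+2j)}+\frac{24\eta}{t_j^2}=:p_j.$$

A binomial variable with mean at most $M$ exceeds $2M+u$ with probability at most $e^{-u}$. Put $u_j=\ell_j\log(3en/\ell_j)+5\log(en)$, and note that $|\mathcal M_j|\le(3en/\ell_j)^{\ell_j}$. Then with probability at least $1-(en)^{-4}$,

$$\big|\{i\in I:|\langle a_i,z\rangle|>t_j/2\}\big|\le2mp_j+u_j\qquad\text{for all }j\text{ and all }z\in\mathcal M_j.\tag{3.8}$$

*Passing to an arbitrary vector.* Let $v\in\Sigma_{2s}$, and suppose that $k=|F_j(v)|\ge4^{-j}s$. Then $\log(en/k)\le\Lambda(1+2j)$. Every column of $\Gamma_\xi$ is a permutation of $\xi$. So by (3.1) and (3.5), a $(\sqrt{2s},\ell_j)$-sample $v'$ of $v$ satisfies

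$$\mathbb E\|v'\|_2^2\le\frac{4s}{\ell_j},\qquad\mathbb E\sum_{i\in F_j(v)}\langle a_i,v'-v\rangle^2\le\frac{2s}{\ell_j}B^2k\Lambda(1+2j)\le\frac{kt_j^2}{24}.$$

For some realization, both quantities are at most three times these bounds. That realization lies in $\mathcal M_j$, and $|\langle a_i,v'\rangle|>t_j/2$ for at least half of the indices in $F_j(v)$. Thus (3.8) shows that in all cases

$$|F_j(v)|\le4^{-j}s+4mp_j+2u_j.$$

*Summation.* Since $\log(3en/\ell_j')\le2\Lambda(1+j)$,

$$u_j\le\ell_j'\log(3en/\ell_j')+C\log(en)\lesssim(1+j)^24^{-j}s+\log(en).$$

Also $\sum_jt_jp_j\lesssim\Lambda e^{-\Lambda}+\eta\lesssim\eta$, and $\sum_jt_j\lesssim\sqrt d$. The right side of (3.7) is therefore at most $C(Ts+m\eta+\sqrt d\log(en))$. The claim follows from $Ts\le d$ and (3.6). ∎

**Proof of Theorem 1.1.** Take $B$ and $\eta$ from Theorem 3.3 with $\Omega=[n]$. Set $\kappa=10^7B^2$, $c_1=2(1+\kappa)$ and $c_3=c_0$, and condition on a vector $\xi$ in the event of that theorem.

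For large $c_2$ and $c_4$, we have $\eta\le e^{-\kappa}$ and the hypotheses of Theorem 2.3(ii) hold. Moreover, the bound in Theorem 3.4 is at most $m\rho/(40\lambda)$. Since $\mathbb P(|I|>2m)\le e^{-m/3}$, Theorem 2.6 gives the conclusion outside an event of total probability at most

$$5(en)^{-4}+e^{-m/3}+12ne^{-6d}\le n^{-2}.\qquad∎$$

## 4. Proof of the lower bounds

Part (a) of Theorem 1.2 follows from Fano's inequality and a bound on the information in one bit. For Gaussian matrices, related lower bounds appear in [HM] for logistic noise and in [CMY] for bit flips. Part (b) is a precise form of a remark in [DM].

Let $\Phi$ be the standard normal distribution function. Let $\mathrm{kl}(p,p')$ be the Kullback–Leibler divergence between Bernoulli laws.

**Lemma 4.1.** *For every $w\in\mathbb R$, $\ \int_{\mathbb R}\mathrm{kl}(\Phi(t+w),\Phi(t))\,dt\le C(w^2+|w|^3)$.*

**Proof.** For $|w|\le1$, use $\mathrm{kl}(p,p')\le(p-p')^2/(p'(1-p'))$, together with

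$$|\Phi(t+w)-\Phi(t)|\le|w|e^{-t^2/2+|t|},\qquad\Phi(t)\Phi(-t)\gtrsim\frac{e^{-t^2/2}}{1+|t|}.$$

For $|w|>1$, bound the divergence by the cross-entropy. By symmetry, the integral is at most $2\int\Phi(t+|w|)\log(1/\Phi(t))\,dt$. The range $t\ge0$ contributes $O(1)$. For $t<0$ we have $\log(1/\Phi(t))\lesssim1+t^2$, so that range contributes $O(|w|^3)$. ∎

**Proof of Theorem 1.2.** (a) By [FR, Lemma 10.12], there are at least $(n/(4s))^{s/2}$ subsets $S\subset[n]$ of size $s$ whose pairwise intersections have fewer than $s/2$ elements. The vectors $2\rho s^{-1/2}1_S$ lie in $\Sigma_s$ and are more than $2\rho$ apart. Let $X$ be uniform on them.

Write $\mathcal I$ for mutual information. The bits are independent given $X,\xi,I$ and the thresholds. Fano's inequality and $n\ge64s$ therefore give

$$cd\le\mathcal I\big(X;q(X)\mid\xi,I,\tau_{\rm thres}\big)\le\frac mn\sum_{i=1}^n\mathcal I_i,\qquad\mathcal I_i:=\mathcal I\big(X;q_i(X)\mid\xi,\tau_i\big).\tag{4.1}$$

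Put $W=\langle a_i,X\rangle$, so that $\mathbb EW^2=4\rho^2$ and $\mathbb E|W|^3\lesssim\rho^3$.

Suppose first that $\sigma\le\rho$. Given $\tau_i=t$, the bit differs from $\operatorname{sign}t$ with probability at most $5\rho^2/t^2$, by Chebyshev's inequality. The entropy of a Bernoulli$(p)$ variable is at most $Cp^{3/4}$. Hence

$$\mathcal I_i\le H(q_i\mid\tau_i)\lesssim\frac1\lambda\int_{\mathbb R}\min\{1,(\rho/|t|)^{3/2}\}\,dt\lesssim\frac\rho\lambda.$$

Suppose next that $\sigma>\rho$. Mutual information is at most the average divergence from any reference law not depending on $X$. We take the law of $q_i(0)$ given $\tau_i$. By Lemma 4.1,

$$\mathcal I_i\le\mathbb E\,\mathrm{kl}\Big(\Phi\Big(\frac{W+\tau_i}\sigma\Big),\Phi\Big(\frac{\tau_i}\sigma\Big)\Big)\lesssim\frac\sigma\lambda\Big(\frac{\rho^2}{\sigma^2}+\frac{\rho^3}{\sigma^3}\Big)\lesssim\frac{\rho^2}{\lambda\sigma}.$$

In both cases $\mathcal I_i\lesssim\rho^2/(\lambda(\rho+\sigma))$, and (4.1) proves (a).

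(b) Let $x'=3\rho e_1$. The $i$-th bits of $0$ and $x'$ differ with probability at most $\mathbb E|\langle a_i,x'\rangle|/(2\lambda)\le3\rho/(2\lambda)$. By Markov's inequality, with probability at least $0.9$, the vectors $q(0)$ and $q(x')$ differ in at most $15m\rho/\lambda$ places. Then $q(0)$ is admissible for two signals that are $3\rho$ apart. ∎

## 5. Extensions

In the statements below, $c$ is sufficiently small and $C$ is sufficiently large in terms of $L$.

### 5.1. Recovery without knowledge of the thresholds

The factors $\gamma_1,\gamma_2$ are also unnecessary for the program of [DM].

**Theorem 5.1.** *Let $0<\rho<1$. Suppose that $\nu-\mathbb E\nu$ is $L$-subgaussian, that $|\mathbb E\nu|\le c\rho$, and that (1.6) holds with constant $C$. Assume*
$$\lambda\ge C\varsigma\sqrt{\log(e\varsigma/\rho)},\qquad m\ge C\lambda^2d/\rho^2,\qquad\beta\sqrt{\log(e/\beta)}\le c\rho/\lambda.$$
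*With probability at least $1-n^{-2}$, for all $x\in\Sigma_s$ and all admissible $\tilde q$, every solution $z$ of (1.2) satisfies $\|z-x\|_2\le\rho$.*

**Proof.** We may assume $\beta>0$. Work on the events of Theorems 3.3 and 3.4, with $\Gamma=\Gamma_\xi$ and $T=\log(1/\eta)$. Comparing the objective at $z$ and at $x$ gives

$$\tfrac12|\Gamma(z-x)|_n^2\le\tfrac\lambda m\langle\tilde q,A(z-x)\rangle-\langle\Gamma x,\Gamma(z-x)\rangle_n.$$

Put $u=\Gamma x$ and $w=\Gamma v$. By (R1), it suffices to show that $\frac\lambda m\sum_{i\in I}\tilde q_iw_i$ is within $\rho/3$ of $\langle u,w\rangle_n$ for all $v\in\Sigma_{2s}$.

We use Lemma 2.5 with $y=0$ and $b=\lambda$, so that $J_b(y)=I$, and make four replacements.

1. Replace $w_i$ by $\psi_T(w_i)$. By Theorem 3.4 this costs $C\lambda(d/m+\eta)$.
2. Replace $\tilde q$ by $q(x)$. Arguing as in (2.5) with $t=B\sqrt{\log(e/\beta)}$, this costs $C\lambda(\beta\sqrt{\log(e/\beta)}+\eta+\sqrt{d/m})$.
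3. Replace the sum by its mean, $n^{-1}\sum_i\mathbb E\psi_\lambda(u_i+\nu)\,\psi_T(w_i)$. This costs $C\lambda\sqrt{d/m}$.
4. Replace $\psi_T(w_i)$ by $w_i$. By (2.2) this costs $\lambda\eta$.

The total cost is at most $\rho/6$. Next, with $F=\{i:|u_i|>\lambda/2\}$,

$$|\mathbb E\psi_\lambda(u_i+\nu)-u_i|\le|\mathbb E\nu|+\mathbb E(|\nu|-\lambda/2)_++|u_i|1_F(i)\le\rho/20+|u_i|1_F(i).$$

The last step uses the subgaussian tail of the noise and the choice of $\lambda$. By (R2), $|F|/n\le2e^{-\lambda^2/(4B^2)}+4\eta/\lambda^2\le\rho/\lambda^3$. Lemma 2.2(a) and $\lambda^2\ge\log(e/\rho)$ now give

$$|1_Fu|_n|1_Fw|_n\le\eta+4B^2\rho/\lambda\le\rho/20.$$

The errors add up to less than $\rho/3$. The probability is estimated as in Theorem 1.1. ∎

### 5.2. The optimal fraction of corrupted bits

If running time is ignored, both parts of Theorem 1.2 are attained at once, under a weaker condition on $n$.

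**Theorem 5.2.** *Let $\rho,\nu,\lambda,m$ be as in Theorem 1.1, let $\beta\le c\rho/\lambda$, and replace (1.6) by $n\ge C\gamma^2s$. There is a decoder for which the conclusion of Theorem 1.1 holds.*

**Proof.** Use Theorem 3.3, and Theorem 2.3(i) with $T=\kappa$ and $r=2^{-k}$ for $0\le k<K$. Starting from $y_0=0$, choose any $y_{k+1}\in\Sigma_s$ such that

$$\sup_{v\in\Sigma_{2s}}|S_{b_k,\kappa}(y_k,v)-\langle y_{k+1}-y_k,v\rangle|\le2^{-k}/5.$$

If $\|y_k-x\|_2\le2^{-k}$, then $x$ itself is a possible choice. Every possible choice therefore satisfies $\|y_{k+1}-x\|_2\le\frac25\,2^{-k}$, and $y_K$ has accuracy $\rho$. ∎

### 5.3. Deterministic sub-sampling

The rows may also be prescribed, for example as a block of consecutive samples. Extra logarithms then enter only the term of order $1/\rho$.

**Theorem 5.3.** *Let $I\subset[n]$ be any fixed set of size $m$, and run (1.4) with $D(y)$ restricted to $I$. Let $\rho,\nu,\lambda,\beta$ be as in Theorem 1.1. Its conclusion holds, without (1.6), if*
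$$m\ge C\Big(\frac{\lambda\gamma^2s}\rho+\frac{\lambda\sigma\,s\log(en/s)}{\rho^2}\Big).$$

**Proof.** Apply Theorem 3.3 with $\Omega=I$, and Theorem 2.6 with $N=m$. Here $\eta=C_0\gamma^2s/m$ is at most a small multiple of $\rho/\lambda$, and $d\le\gamma^2s$. All selectors equal one, so (2.6) follows from (2.2). ∎

### 5.4. Unquantized measurements

Mendelson, Rauhut and Ward [MRW] proved that $m\gtrsim s\log(en/s)$ randomly chosen rows of $\Gamma_\xi$ suffice for $\ell_1$-minimization when $s\lesssim\sqrt{n/\log n}$. For larger $s$ their bound has additional logarithms, as does the restricted isometry bound of [HPX], and they left open whether these can be removed. Theorem 3.1 removes them for all $s\lesssim n/\log^6n$.

**Theorem 5.4.** *Let $I$ be chosen by selectors, and let $n\ge C\gamma^2s$ and $m\ge Cs\log(en/s)$. With probability at least $1-n^{-2}$,*
$$\|Az\|_2\ge c\sqrt m\,\|z\|_2\qquad\text{whenever }\|z\|_1\le2\sqrt s\,\|z\|_2.$$
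*In particular, every $s$-sparse $x$ is the unique minimizer of $\|x'\|_1$ subject to $Ax'=Ax$.*

**Proof.** Let $s'$ be a large constant multiple of $s$. Apply Theorem 3.3 with sparsity $s'$ and $\Omega=[n]$, and put $\alpha=4/\kappa^2$.

For a unit vector $v\in\Sigma_{s'}$, the set $\{i:|\langle a_i,v\rangle|>1/2\}$ has more than $\alpha n$ elements. Otherwise (2.1) would give $|\Gamma_\xi v|_n^2\le1/4+\varepsilon^2$, contradicting (R1). By Lemma 2.4 there are at most $e^{C'd}$ such sets. Chernoff's inequality shows that all of them meet $I$ in at least $\alpha m/2$ points, except with probability $e^{C'd-\alpha m/8}$. Thus

$$\|Av\|_2^2\ge\alpha m\|v\|_2^2/8\qquad\text{for all }s'\text{-sparse }v.$$

Given $I$ with $|I|\le2m$, the exponential Markov inequality gives $\max_p\|Ae_p\|_2^2\le C_2m$, except with probability $ne^{-m}$. Neither $\alpha$ nor $C_2$ depends on $s'/s$.

We finish with the transfer argument of Oliveira [Ol] and Lecué and Mendelson [LM]. Let $z'$ be a $(\|z\|_1,s')$-sample of $z$. By (3.1),

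$$\|Az\|_2^2\ge\mathbb E\|Az'\|_2^2-\frac{C_2m\|z\|_1^2}{s'}\ge m\Big(\frac\alpha8-\frac{4C_2s}{s'}\Big)\|z\|_2^2.$$

Choosing $s'\ge64C_2s/\alpha$ proves the inequality. Finally, if $x$ is $s$-sparse and $\|x'\|_1\le\|x\|_1$, then $z=x'-x$ satisfies $\|z\|_1\le2\sqrt s\|z\|_2$. ∎
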